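\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdd}{\partial}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemC}{Lemma C}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
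\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Non-fibred faces of the Thurston norm ball in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fibred faces of the Thurston norm ball of a closed 3-manifold, like the foliation cones of a sutured manifold, are dual to the vertices of a Floer polytope that carry the group $\bZ$. By work of Agol, every closed hyperbolic 3-manifold has finite covers with many fibred faces.

We prove that every closed hyperbolic 3-manifold also has finite covers with non-fibred faces, and that these faces can account for almost all of the norm ball. More precisely, there is a sequence of fibred covers in which the proportion of fibred classes decays exponentially in the degree. No faster decay is possible in covers of a fibred manifold.

The obstruction to fibring comes from a sutured solid torus with null-homologous core, lying in the complement of a norm-minimising surface. We produce such solid tori by attaching four nearly geodesic surfaces to one closed geodesic.
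\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $Y$ be a closed oriented hyperbolic 3-manifold. Thurston showed that the fibrations of $Y$ over the circle are organised by the unit ball $B_x$ of a norm $x$ on $H_2(Y;\bR)$. The ball is a polytope, and the classes of fibres are the integral points in the open cones over certain top-dimensional faces, the {\it fibred faces} \cite{Th}. For a sutured manifold, the role of these cones is played by the {\it foliation cones} of Cantwell and Conlon, which organise taut depth one foliations \cite{CC}.

Floer homology recognises both kinds of cone. Ni's theorem \cite{Ni} identifies the fibred faces with the vertices of the Heegaard Floer polytope that carry $\bZ$. Altman proved that the foliation cones are dual to the vertices of the sutured Floer polytope that carry $\bZ$ \cite{Al}, and Altman, Friedl and Juh\'asz removed a homological hypothesis from that result \cite{AFJ}. These theorems say which vertices are the good ones, but not how common they are.

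In finite covers the known results point towards abundance. Every closed hyperbolic 3-manifold has a fibred finite cover \cite{Ag13}, and it has covers with arbitrarily many fibred faces \cite{DR,LR,Ag08}. Furthermore, any given nonzero class pulls back, in some finite cover, to the closure of a fibred cone \cite{Ag08,Ag13}. So a non-fibred face need not leave any non-fibred face near it in a cover, and it is not clear that non-fibred faces must ever appear. Whether they do is among the open problems collected by Aschenbrenner, Friedl and Wilton \cite{AFW}, in their discussion of fibred and non-fibred faces in finite covers. Individual fibred manifolds with non-fibred faces have long been known; see for instance \cite{Du}. We know of no earlier result that applies to the covers of an arbitrary hyperbolic manifold.

In this paper we settle the problem for all closed hyperbolic 3-manifolds. We also determine how rare fibred classes can become. To state this, let $\Fib(Y)$ be the union of the open cones over the fibred faces. When $b_1(Y)>0$, define the {\it fibred density}
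\[
\delta(Y):=\frac{\vol (B_x\cap \Fib(Y))}{\vol (B_x)} .
\]
This is the limit, as $r\to\infty$, of the proportion of fibred classes among the integral classes of norm at most $r$. In the language of \cite{Al}, it is the share of the extremal $\bZ$ cones.

\subsection{Statements of results}

By a {\it face} we always mean a top-dimensional face.

\begin{thmA}
Let $M$ be a closed oriented hyperbolic 3-manifold. Then $M$ has a finite cover $M_1$ with the following property. For every $d\geq 1$ there is a $d$-fold cyclic cover $M_d\to M_1$ such that $M_d$ fibres over the circle and its Thurston norm ball has at least $2^d$ non-fibred faces. Moreover, the Alexander norm and the Thurston norm of $M_d$ are different.
\end{thmA}

The second theorem says that a typical class in these covers is not fibred, and that the rate is optimal.

\begin{thmB}
Let $M$ be a closed oriented hyperbolic 3-manifold.
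\begin{enumerate}
\item The covers in Theorem A can be chosen so that, for some $c>0$ and all large $d$,
\[
\delta(M_d)\leq e^{-cd}.
\]
\item If $M$ fibres over the circle, then there is a constant $C$ such that every cover $Y\to M$ of finite degree $D$ satisfies $\delta(Y)\geq e^{-CD}$.
\end{enumerate}
\end{thmB}

Part (2) applies to $M_1$, so $e^{-Cd}\leq\delta(M_d)\leq e^{-cd}$ for large $d$.

The obstruction behind both theorems is suggested by the duality in \cite{Al}. A solid torus with four longitudinal sutures has sutured Floer homology of rank two, and its polytope is an interval parallel to the core \cite{Ju}. It has two foliation cones, consisting of the classes that are positive, respectively negative, on the core. Suppose that this solid torus is a piece of the complement of a norm-minimising surface in $Y$, and that its core is null-homologous in $Y$. Then no class of $Y$ restricts to a point of either cone, and one expects that the surface cannot be approximated by fibres.

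Lemma C makes this precise. A {\it book} $W$ is a solid torus with four thickened surfaces, the {\it pages}, attached along longitudes. The surface $R(W)$ is the union of two opposite components of $\bdd W$; see Definition \ref{def book}. We write $\|\cdot\|_A$ for the Alexander norm.

\begin{lemC}
Let $W$ be a book in a closed oriented hyperbolic 3-manifold $Y$, and let $R=R(W)$. Suppose that $R$ is norm-minimising, that $Y\setminus R$ is connected, and that each page has nonzero image in $H_1(Y;\bQ)$. Then $\|[R]\|_A<x([R])$. Consequently $[R]$ does not lie in the closure of $\Fib(Y)$.
\end{lemC}

To find such books we use the nearly geodesic surfaces of Kahn and Markovic \cite{KM}, with the homological control provided by Liu and Markovic \cite{LM}. One such surface contains a large power of a fixed loxodromic element. Its conjugates by that element leave the axis in different directions, and they supply the four pages.

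Lemma C only excludes a small cone of classes. To obtain Theorem B we localise it: in a fibred class of $M_d$, the coefficient of each book is bounded by the size of the rest of the class near that book (Proposition \ref{prop local}). A typical class violates this bound somewhere.

\begin{rmk}
Several ideas are borrowed. The plan of immersing a nearly geodesic 2-complex and then retracting a finite cover onto it is due to Sun \cite{Su1}. Good curves that are proper powers are used in \cite{Su1} and \cite{Liu}. The proof of Lemma C follows the usual proof of McMullen's inequality \cite{Mc}, and is close to the study of books of $I$-bundles as twisted homology products by Agol and Dunfield \cite{AD}. The count in Theorem B(1) is modelled on Kesten's pattern theorem \cite{Ke}. A different sense in which fibring is rare, namely for random tunnel number one manifolds, was found by Dunfield and D.~Thurston \cite{DT}.
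\end{rmk}

\subsection{Organisation of the article}

Section \ref{sec background} collects what we need about norms, books and subgroups of hyperbolic 3-manifold groups. Section \ref{sec books} constructs the books and the covers $M_d$. Section \ref{sec faces} contains the proofs of Lemma C, Theorem A and Theorem B, in that order.

\section{Norms, books and surface subgroups} \label{sec background}

\subsection{Notation}

Manifolds are oriented and covers are connected. For a closed 3-manifold $Y$ we identify $H_2(Y;\bR)$ with $H^1(Y;\bR)$. Chains have real coefficients. We use alternating singular chains, on which a permutation of the vertices of a simplex acts by its sign. These include the simplicial chains of a triangulation, and they give the usual homology and the usual $\ell^1$-seminorm. We write $|y|$ for the $\ell^1$-norm of a chain $y$, and $y\equiv y'$ if $y-y'$ is a boundary.

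\subsection{Norms on 3-manifolds} \label{subsec norms}

Let $Y$ be a closed hyperbolic 3-manifold. We use the following facts from \cite{Th}. Each face of $B_x$ determines a linear functional $e\leq x$, which takes integer values on integral classes. The set where $e=x$ is exactly the closed cone over that face. The set $\Fib(Y)$ consists of the classes of nowhere vanishing closed 1-forms.

For a 2-chain $y$, not necessarily a cycle, put
\[
\|y\|:=\inf\{|y'| : y'\equiv y\}.
\]
This is a seminorm and $\|y\|\leq |y|$. Gabai proved \cite[Cor.\,6.18]{Ga} that
\begin{equation} \label{eq gabai}
\|z\|=2x([z]) \quad\text{for every 2-cycle } z.
\end{equation}

Let $H=H_1(Y;\bZ)/\text{torsion}$. The Alexander polynomial $\Delta\in\bZ[H]$ is the order of the module $H_1(Y;\bZ[H])$. The Alexander norm $\|\phi\|_A$ is the width of the Newton polytope of $\Delta$ in the direction $\phi$, and it is zero if $\Delta=0$.

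\begin{thm}[McMullen \cite{Mc}] \label{thm mcmullen}
If $b_1(Y)\geq 2$, then $\|\phi\|_A\leq x(\phi)$ for all $\phi$, with equality for the classes of fibrations.
\end{thm}

\subsection{Books} \label{subsec books}

\begin{deff} \label{def book}
Let $P$ be a compact connected surface of positive genus with one boundary component. Take a solid torus and four disjoint longitudinal annuli on its boundary, in cyclic order. Attach four copies $P_0\times I,\dots,P_3\times I$ of $P\times I$ to these annuli along $\bdd P_j\times I$. The resulting 3-manifold $W$ is a {\it book} with page $P$.

The book deformation retracts to its {\it spine} $Z$, which is the union of $P_0,\dots,P_3$ along their common boundary, the {\it binding}. We orient the pages so that they induce the same orientation on the binding. The boundary of $W$ has four components $S_{01},S_{12},S_{23},S_{30}$, where $S_{ij}$ is made of copies of $P_i$ and $P_j$. We put $R(W):=S_{01}\cup S_{23}$, with the boundary orientation.
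\end{deff}

The spine is aspherical, and $H_2(Z;\bZ)$ consists of the sums $\sum n_jP_j$ with $\sum n_j=0$. Up to an overall sign, $S_{01}$ represents $P_0-P_1$ and $S_{23}$ represents $P_2-P_3$. The first homology of each page injects into that of $Z$.

The group $\pi_1(Z)$ is freely indecomposable. By Johannson's theorem on homotopy equivalences \cite{Jo}, a compact orientable irreducible 3-manifold homotopy equivalent to $Z$ is obtained from $W$ by rearranging the pages around the solid torus; compare \cite{AC}. In particular, it is again a book with page $P$.

\begin{lemma} \label{lem lower}
Let $V$ be a wedge of finitely many copies of $Z$, joined at points of their bindings. Let $f\colon T\to V$ be a map from a closed surface without sphere components. If $f_*[T]=\sum_Q n_Q\,Q$, where $Q$ runs over all pages of $V$, then
\[
-\chi(T)\geq |\chi(P)|\sum_Q |n_Q| .
\]
\end{lemma}

\begin{proof}
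Let $Q^\circ$ be the page $Q$ with an open collar of its boundary removed. Make $f$ transverse to the curves $\bdd Q^\circ$. These curves are $\pi_1$-injective and $V$ is aspherical. So a homotopy of $f$ removes every circle of their preimage that bounds a disc in $T$. The remaining circles cut $T$ into pieces of non-positive Euler characteristic. The map $f^{-1}(Q^\circ)\to Q^\circ$ takes boundary to boundary and has degree $n_Q$. Kneser's degree inequality gives $-\chi(f^{-1}(Q^\circ))\geq |n_Q|\,|\chi(P)|$, and we sum over $Q$.
\end{proof}

\subsection{Subgroups of hyperbolic 3-manifold groups}

Let $M=\Ga\backslash\bH^3$ be closed, and let $\widetilde\Ga$ be the preimage of $\Ga$ in $SL_2(\bC)$.

\begin{thm} \label{thm subgroups}
Let $G<\Ga$ be finitely generated and not isomorphic to a closed surface group. Then $G$ is convex cocompact. Given a compact subset of $G\backslash\bH^3$, there is a finite index subgroup $\Ga'<\Ga$ containing $G$ such that $\Ga'$ retracts onto $G$ and the compact subset embeds in $\Ga'\backslash\bH^3$.
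\end{thm}

The first assertion is the combination of the tameness theorem \cite{Ag04,CG} with the covering theorem \cite{Ca}. The second follows from virtual specialness \cite{Ag13}, by the results of Haglund and Wise \cite{HW} and Scott's description of separability \cite{Sc}.

We also need the following output of the good pants construction. A {\it $K$-quasicircle} is the image of a round circle under a $K$-quasiconformal homeomorphism of $\widehat\bC$.

\begin{thm} \label{thm pants}
For every $K>1$ there are $\ep>0$ and $L_0$ with the following property. Suppose that $\tilde\ga\in[\widetilde\Ga,\widetilde\Ga]$ has an eigenvalue $-e^{(L+i\vartheta)/2}$ with $L\geq L_0$ and $|\vartheta|<\ep$. Then there are a closed connected surface $F$, an essential separating simple closed curve $c\subset F$, and an embedding of $\pi_1(F)$ in $\Ga$ as a quasi-Fuchsian group, such that $c$ maps to the image $\ga$ of $\tilde\ga$ and the limit set is a $K$-quasicircle.
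\end{thm}

We recall how this statement is assembled from the literature. For small $\ep$ and large $L$, a closed geodesic, which need not be primitive, is {\it good} if its complex length is within $\ep$ of $L$. A surface made of good pairs of pants is {\it well glued} if the complex shear along every interior cuff is within $\ep/L$ of $1$. There are three ingredients.
\begin{enumerate}
\item A closed well glued surface is quasi-Fuchsian, and its limit set is a $K$-quasicircle with $K\to 1$ as $\ep\to 0$ \cite[Thm.\,2.1]{KM}.
\item A good curve is the boundary of an integral combination of good pants if and only if its canonical lift to the frame bundle $SO(M)$ is null-homologous \cite[Thm.\,1.4]{LM}. Under the identification $\pi_1(SO(M))=\widetilde\Ga$, the canonical lift is the preimage whose trace has negative real part.
\item A good curve as in (2) is the entire boundary of a well glued surface, and the foot of the adjacent pair of pants can be prescribed to within $\ep/L$ \cite[\S2]{Su2}. This is obtained by adding a large multiple of an equidistributed family of pants to the combination in (2), and applying Hall's marriage theorem.
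\end{enumerate}
Apply (3) to $\ga$ and to $\ga^{-1}$, with feet that match, and discard closed components. The union of the two surfaces is $F$, and (1) applies to it with $2\ep$ in place of $\ep$.

\section{Books in finite covers} \label{sec books}

\subsection{Four pages along one geodesic}

The aim of this subsection is the following proposition.

\begin{prop} \label{prop book group}
The fundamental group $\Ga$ of a closed hyperbolic 3-manifold contains the fundamental group of a book.
\end{prop}

We begin by choosing the element that will rotate the pages.

\begin{lemma} \label{lem ir}
There is an element $\tilde X\in[\widetilde\Ga,\widetilde\Ga]$ with an eigenvalue $\lambda$ such that $|\lambda|>1$ and $\arg\lambda\notin\pi\bQ$.
\end{lemma}

\begin{proof}
The traces of $\widetilde\Ga$ lie in a number field. So the numbers $\lambda/\bar\lambda$, for $\lambda$ an eigenvalue of an element of $\widetilde\Ga$, have bounded degree over $\bQ$. Every element other than $\pm1$ is loxodromic. Hence, if the lemma were false, these numbers would be roots of unity of bounded order for all elements of $[\widetilde\Ga,\widetilde\Ga]$. There would then be an $n\geq 1$ such that $\tr(g^n)$ is real for all $g\in[\widetilde\Ga,\widetilde\Ga]$.

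By the Borel density theorem, the real Zariski closure of $[\widetilde\Ga,\widetilde\Ga]$ is an infinite normal subgroup of $SL_2(\bC)$, so it is the whole group. But $\operatorname{Im}\tr(g^n)$ does not vanish identically on $SL_2(\bC)$.
\end{proof}

Conjugate $\Ga$ so that the image $X\in\Ga$ of $\tilde X$ acts on $\widehat\bC$ by $z\mapsto \mu z$, where $\mu=\lambda^2$. No nonzero power of $\mu$ is real.

\begin{lemma} \label{lem transverse}
There is a $K>1$ such that every $K$-quasicircle $\La$ through $0$ and $\infty$ satisfies $\La\cap X^j\La=\{0,\infty\}$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Suppose not. Then for some $j\in\{1,2,3\}$ there are $K_n$-quasiconformal maps $f_n$ fixing $0$ and $\infty$, with $K_n\to1$, and nonzero real numbers $s_n,s_n'$ with $f_n(s_n)=\mu^jf_n(s_n')$. The maps $g_n(z):=f_n(s_n'z)/f_n(s_n')$ fix $0,1,\infty$. So they converge to the identity, uniformly in the spherical metric. Since $g_n(s_n/s_n')=\mu^j$, the number $\mu^j$ is real, which is a contradiction.
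\end{proof}

Fix this $K$. Since $\arg\lambda\notin\pi\bQ$, there are arbitrarily large $k$ for which $\arg\lambda^k$ is as close to $\pi$ as we like. Apply Theorem \ref{thm pants} to $\tilde X^k$ for such a $k$. We obtain a surface group $\pi_1(F)<\Ga$ in which $\ga:=X^k$ represents a separating simple closed curve $c$. Let $\La$ be its limit set. The stabiliser of $\{0,\infty\}$ in $\pi_1(F)$ is $\langle\ga\rangle$.

By Lemma \ref{lem transverse}, the sets $X^j(\La\setminus\{0,\infty\})$, for $0\leq j\leq 3$, project to disjoint compact subsets of the torus $\bC^\times/\langle\ga\rangle$. We can therefore choose a $\ga$-invariant open neighbourhood $U\subset\bC^\times$ of $\La\setminus\{0,\infty\}$ such that the four sets $U_j:=X^jU$ are pairwise disjoint.

\begin{lemma} \label{lem pingpong}
Every $h\in\pi_1(F)$ outside finitely many double cosets of $\langle\ga\rangle$ satisfies $h(\widehat\bC\setminus U)\subset U$.
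\end{lemma}

\begin{proof}
The condition depends only on the double coset of $h$. Suppose that it fails for elements $h_n$ in distinct double cosets. Let $\ell\subset\bH^3$ be the axis of $\ga$, and fix $o\in\ell$. By discreteness, the distance from $\ell$ to $h_n\ell$ tends to infinity. Multiplying $h_n$ on both sides by powers of $\ga$, we arrange that the common perpendicular of $\ell$ and $h_n\ell$ has its endpoints within a bounded distance of $o$ and of $h_no$.

Pass to a subsequence so that $h_no\to\xi$ and $h_n^{-1}o\to\xi'$, where $\xi,\xi'\in\La$. These points are endpoints of rays perpendicular to $\ell$. So they are not $0$ or $\infty$, and they lie in $U$. The maps $h_n$ converge to the constant $\xi$ uniformly on compact subsets of $\widehat\bC\setminus\{\xi'\}$, and $\widehat\bC\setminus U$ is such a subset. Hence $h_n(\widehat\bC\setminus U)\subset U$ for large $n$, a contradiction.
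\end{proof}

Next we find a page that avoids the exceptional double cosets. It is essential that its boundary remains connected, since this is what makes the binding null-homologous.

\begin{lemma} \label{lem page}
There is a compact connected surface $P$ of positive genus with one boundary component, and an embedding of $\pi_1(P)$ as a subgroup $A<\pi_1(F)$, such that $\bdd P$ represents $\ga$ and
\[
a(\widehat\bC\setminus U)\subset U\quad\text{for all } a\in A\setminus\langle\ga\rangle .
\]
\end{lemma}

\begin{proof}
Give $F$ a hyperbolic metric in which $c$ is a geodesic, and let $\tilde c\subset\bH^2$ be the axis of $\ga$. Choose $D$ larger than the distance from $\tilde c$ to $h\tilde c$ for all $h$ in the exceptional double cosets of Lemma \ref{lem pingpong}. Since $\langle\ga\rangle$ is separable in $\pi_1(F)$ \cite{Sc}, there is a finite cover $F'$ of $F$ in which $c$ lifts to a simple closed geodesic $c'$ having an embedded collar of width $D$ on each side.

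If $c'$ separates $F'$, let $P$ be one of the two sides. Otherwise, cut $F'$ along $c'$ to obtain a connected surface with two boundary components $c^+$ and $c^-$. Since $c$ separates $F$, one of the two halves of $F$ can be glued along $c^-$ so that the map to $F$ extends to a local isometry. Let $P$ be the result.

In both cases $P$ has a single geodesic boundary component, which maps homeomorphically to $c$ and has an embedded collar of width $D$. The local isometry $P\to F$ lifts to an embedding of the universal cover of $P$ as a convex subset of $\bH^2$. So $\pi_1(P)$ embeds as a subgroup $A$. For $a\in A\setminus\langle\ga\rangle$, the lines $\tilde c$ and $a\tilde c$ are distinct boundary components of this convex set, and so are at distance at least $2D$. Thus $a$ is not in an exceptional double coset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop book group}]
Put $A_j:=X^jAX^{-j}$ for $0\leq j\leq3$. Since $X$ commutes with $\ga$, each $A_j$ is a copy of $\pi_1(P)$ with boundary element $\ga$. The amalgam of the four groups over $\langle\ga\rangle$ is $\pi_1(Z)$, and we claim that it injects into $\Ga$.

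By Lemma \ref{lem page}, an element of $A_j\setminus\langle\ga\rangle$ maps $U_i$ into $U_j$ whenever $i\neq j$. Let $g=a_1\cdots a_n$ be a reduced word, with $a_r\in A_{j_r}\setminus\langle\ga\rangle$ and $j_r\neq j_{r+1}$. Choose $i\notin\{j_1,j_n\}$. Then $gU_i\subset U_{j_1}$, which is disjoint from $U_i$. Hence $g\neq1$.
\end{proof}

\subsection{Embedding and retraction}

\begin{prop} \label{prop retract}
Every closed hyperbolic 3-manifold $M$ has a fibred finite cover $M_1$ that contains two disjoint books $W$ and $W'$ with the same page, and admits a map $r\colon M_1\to Z\vee Z'$ restricting on $W$ and $W'$ to the retractions onto their spines.
\end{prop}

\begin{proof}
By \cite{Ag13} we may assume that $M=\Ga\backslash\bH^3$ fibres. Let $B<\Ga$ be the group given by Proposition \ref{prop book group}. It is not a surface group, since $H_2(Z;\bZ)$ has rank three. So it is convex cocompact by Theorem \ref{thm subgroups}. It has cohomological dimension two, so it has infinite index and a nonempty domain of discontinuity.

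Choose a round disc $D_0$ in this domain that is disjoint from all its nontrivial $B$-translates. Choose $g\in\Ga$ with both fixed points in the interior of $D_0$. After replacing $g$ by a power, all nonzero powers of $g$ map the complement of $D_0$ into $D_0$. The ping-pong lemma gives $\langle B,g\rangle=B*\langle g\rangle$. In particular $G:=\langle B,gBg^{-1}\rangle$ is the free product of two copies of $B$.

The group $G$ is convex cocompact by Theorem \ref{thm subgroups}. Let $Q$ be a closed metric neighbourhood of the convex core of $G\backslash\bH^3$. This is a compact irreducible 3-manifold, and its fundamental group is a free product of two freely indecomposable non-cyclic groups. So it consists of two irreducible manifolds $W$ and $W'$, each with fundamental group $B$, joined by a 1-handle. As noted in Subsection \ref{subsec books}, these are books with page $P$.

Theorem \ref{thm subgroups} gives a finite cover $M_1$ in which $Q$ embeds and whose fundamental group retracts onto $G$. The retractions of the two books extend to a homotopy equivalence $Q\to Z\vee Z'$. Since $Z\vee Z'$ is aspherical and $G$ is a retract, this map extends over $M_1$.
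\end{proof}

\subsection{The cyclic covers} \label{subsec cyclic}

Fix $M_1$, $W$, $W'$ and $r$ as in Proposition \ref{prop retract}, and put
\[
S:=R(W),\qquad \Si:=R(W'),\qquad x_0:=-\chi(S)=-\chi(\Si)=4|\chi(P)| .
\]
The four components of $S\cup\Si$ have linearly independent images in $H_2(Z\vee Z')$. Hence $M_1\setminus(S\cup\Si)$ is connected.

Let $M_d$ be the $d$-fold cyclic cover of $M_1$ dual to $\Si$. It is a cyclic chain of {\it blocks} $N_j$, for $j\in\bZ/d$, each a copy of $M_1$ cut along $\Si$. We index the lifts $\Si_j$ of $\Si$ so that $\bdd N_j=\Si_{j+1}-\Si_j$. Each block contains a lift of $W$ and a lift of $W'$. Let $S_j$ be the lift of $S$ in the interior of $N_j$, and put
\[
\al_j:=[S_j],\qquad \sigma:=[\Si_j] .
\]
The class $\sigma$ does not depend on $j$.

\begin{lemma} \label{lem additive}
For all real numbers $s$ and $t_j$,
\[
x\Big(s\sigma+\sum_j t_j\al_j\Big)=x_0\Big(|s|+\sum_j|t_j|\Big).
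\]
Moreover, each lift of $W$ or $W'$ to $M_d$ satisfies the hypotheses of Lemma C.
\end{lemma}

\begin{proof}
Let $V:=Z'\vee Z_1\vee\dots\vee Z_d$, where each $Z_j$ is a copy of $Z$. On $N_j$, compose $r$ with the map $Z\vee Z'\to V$ that is the identity on $Z'$ and sends $Z$ to $Z_j$. Since $r(\Si)\subset Z'$, these maps agree on the surfaces $\Si_j$. They define a map $r_d\colon M_d\to V$.

Under $r_d$, the class $s\sigma+\sum t_j\al_j$ has coefficient $\pm s$ on each page of $Z'$ and $\pm t_j$ on each page of $Z_j$. For integer coefficients, Lemma \ref{lem lower} applied to a norm-minimising surface gives the lower bound for $x$. The real case follows by homogeneity and continuity. The upper bound is the triangle inequality.

In particular $S_j$ and $\Si_j$ are norm-minimising. The map $r_d$ also shows that the two components of each of them are linearly independent in $H_2(M_d)$, so that its complement is connected. For the same reason, the pages have nonzero image in $H_1(M_d;\bQ)$.
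\end{proof}

\section{Non-fibred faces and the density of fibred classes} \label{sec faces}

\subsection{The obstruction}

\begin{proof}[Proof of Lemma C]
Let $\al:=[R]$. Since $R$ has two components and connected complement, $\al$ is primitive and $b_1(Y)\geq2$. If $\Delta=0$, then $\|\al\|_A=0<x(\al)$. So assume that $\Delta\neq0$.

Write $H=H_0\oplus\langle t\rangle$ with $H_0=\ker\al$, and let $\bK$ be the field of fractions of $\bZ[H_0]$. Let $\widehat Y$ be the infinite cyclic cover dual to $\al$. The homomorphism $\pi_1(\widehat Y)\to H_0\subset\bK^\times$ defines a rank one local system. From now on in this proof, homology has coefficients in this local system. The group $H_1(\widehat Y)$ is a localisation of $H_1(Y;\bZ[H])$, so it is a $\bK[t^{\pm1}]$-module of order $\Delta$. Therefore
\[
\dim_\bK H_1(\widehat Y)=\|\al\|_A .
\]

The book $W$ lifts to $\widehat Y$. The corresponding lift of $R$ cuts $\widehat Y$ into two halves $\widehat Y_\pm$. A finite set of cycles spanning $H_1(\widehat Y)$ can be translated into either half, so both maps $H_1(\widehat Y_\pm)\to H_1(\widehat Y)$ are onto. By the Mayer--Vietoris sequence, $H_1(R)\to H_1(\widehat Y)$ is onto.

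The local system is nontrivial on every page. Hence $H_0(R)=H_2(R)=0$, and
\[
\dim_\bK H_1(R)=-\chi(R)=x(\al).
\]
It remains to show that $H_1(R)\to H_1(\widehat Y)$ is not injective.

Let $c_{01}\subset S_{01}$ and $c_{23}\subset S_{23}$ be the curves that separate these surfaces into their two pages. They are null-homologous, so the local system is trivial along them and they carry twisted cycles. By Poincar\'e duality and the nontriviality of the local system on the pages,
\[
H_2(S_{01},c_{01})=H_2(P_0,\bdd P_0)\oplus H_2(P_1,\bdd P_1)=0 .
\]
Thus $H_1(c_{01})=\bK$ injects into $H_1(S_{01})$. On the other hand, $c_{01}$ and $c_{23}$ cobound an annulus in the solid torus of $W$. So a nonzero cycle on $c_{01}$ is homologous in $W$ to a cycle on $c_{23}$. Their difference is a nonzero element of $H_1(R)=H_1(S_{01})\oplus H_1(S_{23})$ that dies in $H_1(\widehat Y)$. This proves $\|\al\|_A<x(\al)$.

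By Theorem \ref{thm mcmullen} and continuity, the two norms agree on the closure of $\Fib(Y)$. So $\al$ is not in this closure.
\end{proof}

\begin{cor} \label{cor gap}
If $e$ is the functional of a fibred face of $M_d$, then $|e(\sigma)|\leq x_0-1$, and $|e(\al_j)|\leq x_0-1$ for all $j$.
\end{cor}

\begin{proof}
By Lemmas C and \ref{lem additive}, none of the classes $\pm\sigma$, $\pm\al_j$ lies in the closed cone over the face. So on each of them $e$ takes an integer value less than $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The manifold $M_d$ fibres because $M_1$ does, and its two norms differ by Lemma C. For each choice of signs $\epsilon_j=\pm1$, pick a face whose closed cone contains $\sum\epsilon_j\al_j$, and let $e$ be its functional. By Lemma \ref{lem additive} we have $\sum\epsilon_je(\al_j)=dx_0$. This forces $e(\al_j)=\epsilon_jx_0$ for every $j$. The $2^d$ faces are therefore distinct, and by Corollary \ref{cor gap} none of them is fibred.
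\end{proof}

\subsection{A local bound for fibred classes}

We first record a way of representing classes that is uniform over all covers.

\begin{lemma} \label{lem surfaces}
Fix a smooth triangulation of a closed hyperbolic 3-manifold. There is an $a_0>0$ such that the following holds in every finite cover $Y$, with the lifted triangulation. For each nonzero integral class $\phi$ there are a closed hyperbolic surface $T$ of area $2\pi x(\phi)$, a triangulation of $T$ by geodesic triangles of area at least $a_0$, and a simplicial map $g\colon T\to Y$ representing $\phi$.

If $T'\subset T$ is a union of triangles with $n$ boundary edges, then
\begin{equation} \label{eq piece}
\|g_*T'\|\leq \frac{\area(T')}{\pi}+2n .
\end{equation}
\end{lemma}

\begin{proof}
Take a norm-minimising surface $T$ for $\phi$ whose components are incompressible and of genus at least two. Realise it as a pleated surface \cite[Ch.\,8]{Th2}. This gives a hyperbolic metric on $T$ and a $\pi_1$-injective 1-Lipschitz map to $Y$. In particular, the injectivity radius of $T$ is at least that of the base manifold.

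For small $\eta$, depending only on the base manifold and its triangulation, take a Delaunay triangulation of a maximal $\eta$-separated subset of $T$. Its edges have length at least $\eta$ and its triangles have circumradius at most $\eta$. So their areas are bounded below. The star of each vertex maps into the open star of a vertex of $Y$, and we let $g$ be a simplicial approximation.

For \eqref{eq piece}, separate $T'$ at any vertices where it is not a surface, and treat each component in turn. For a closed component the inequality is the formula for the simplicial volume of a surface. For a component with boundary, the interior angles at boundary vertices are at most $2\pi$. So Gauss--Bonnet gives $-2\chi(T')\leq\area(T')/\pi+n$. Now $T'$ can be cut into $n-2\chi(T')$ triangles, with the same boundary edges and no interior vertices. The two fundamental chains differ by a boundary, since $H_2(T')=0$. Hence $\|g_*T'\|\leq n-2\chi(T')$.
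\end{proof}

By homogeneity and continuity, it follows that every real class $\phi$ in such a cover is represented by a simplicial cycle $z$ with
\begin{equation} \label{eq cycle}
|z|\leq \frac{2\pi}{a_0}\,x(\phi).
\end{equation}

Fix a smooth triangulation of $M_1$ in which $S$ and $\Si$ are subcomplexes, and lift it to $M_d$. In the rest of this subsection, all constants depend only on these data on $M_1$. In particular they do not depend on $d$.

\begin{prop} \label{prop local}
There is a constant $C_1$ with the following property. For every $d\geq5$ and every simplicial 2-cycle $z$ in $M_d$, there are numbers $\rho_1,\dots,\rho_d\geq0$ with
\[
\sum_i\rho_i\leq C_1(|z|+1),
\]
such that whenever $[z]+\sum_jt_j\al_j$ lies in $B_x\cap\Fib(M_d)$, we have $|t_i|\leq\rho_i$ for all $i$.
\end{prop}

\begin{proof}
Assign a simplex of $M_d$ to the index $j$ if its interior lies in $N_j\setminus\Si_{j+1}$. For a simplicial chain $y$ and a set $J$ of indices, let $y_J$ be the part of $y$ on simplices assigned to $J$. Put $h_j:=|z_{\{j\}}|$, so that $\sum h_j=|z|$.

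Let $\phi=[z]+\sum t_j\al_j$ lie in the cone over a fibred face with functional $e$. Suppose for now that $\phi$ is integral, with no restriction on its norm. Take $g\colon T\to M_d$ as in Lemma \ref{lem surfaces}, and put $c:=g_*T$. Assign each triangle of $T$ to the same index as its image, and let $m_j$ be the number of triangles assigned to $j$. Then $|c_{\{j\}}|\leq m_j$, and adjacent triangles have equal or adjacent indices. There is a simplicial 3-chain $w$ such that
\begin{equation} \label{eq w}
c=z+\sum_jt_jS_j+\bdd w .
\end{equation}
In Steps 1 and 2 we fix a cyclic interval $J=[a,b]$ of at most $d-2$ indices.

\medskip
\noindent{\bf Step 1: the part of $c$ over $J$.} Regard $w$ as a function on tetrahedra. Since $N_j\setminus S_j$ is connected, any two tetrahedra of $N_j$ are joined by a chain of tetrahedra in $N_j$ that crosses no triangle twice and does not cross $S_j$. By \eqref{eq w}, the values of $w$ on $N_j$ therefore differ by at most $m_j+h_j$.

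Let $y_j$ be the part of $\bdd(w_{\{j-1\}})$ that lies on $\Si_j$. Its coefficients are values of $w$ on $N_{j-1}$. So there is a real number $s_j$ with
\[
|y_j-s_j\Si_j|\leq |\Si|\,(m_{j-1}+h_{j-1}),
\]
where $|\Si|$ is the number of triangles in $\Si$. We have $(\bdd w)_J=\bdd(w_J)+y_a-y_{b+1}$ and $\Si_{b+1}\equiv\Si_a$. Restricting \eqref{eq w} to $J$ thus gives
\begin{equation} \label{eq decomposition}
c_J\equiv\be+u,\qquad\text{where}\quad \be:=s\Si_a+\sum_{j\in J}t_jS_j,\quad s:=s_a-s_{b+1},
\end{equation}
and $u$ is a chain with
\begin{equation} \label{eq u}
|u|\leq\sum_{j\in J}h_j+|\Si|\,(m_{a-1}+h_{a-1}+m_b+h_b).
\end{equation}

\medskip
\noindent{\bf Step 2: using the obstruction.} Let $T_J$ be the union of the triangles of $T$ assigned to $J$, and let $A_J$ be its area. Then $c_J=g_*T_J$. The surface $T_J$ and its complement have the same number $n$ of boundary edges, and $n\leq3(m_a+m_b)$. Put $\nu:=|s|+\sum_{j\in J}|t_j|$.

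By Lemma \ref{lem additive} and \eqref{eq gabai} we have $\|\be\|=2x_0\nu$. So \eqref{eq decomposition} and \eqref{eq piece} give
\begin{equation} \label{eq first}
2x_0\nu\leq\frac{A_J}{\pi}+2n+|u| .
\end{equation}
On the other hand, $c-\be\equiv(c-c_J)+u$ is a cycle, and Corollary \ref{cor gap} gives $e([\be])\leq(x_0-1)\nu$. Since $e(\phi)=x(\phi)$ and $e\leq x$, we obtain
\[
\frac{\area(T)}{\pi}=2e(\phi)\leq 2e([\be])+\|c-\be\|\leq2(x_0-1)\nu+\frac{\area(T)-A_J}{\pi}+2n+|u| .
\]
That is,
\begin{equation} \label{eq second}
\frac{A_J}{\pi}\leq2(x_0-1)\nu+2n+|u| .
\end{equation}
Adding \eqref{eq first} and \eqref{eq second} gives $\nu\leq2n+|u|$. Substituting this in \eqref{eq second} gives $A_J\leq2\pi x_0(2n+|u|)$. Finally, $A_J\geq a_0\sum_{j\in J}m_j$. Together with \eqref{eq u}, this yields a constant $C_0$ such that
\begin{equation} \label{eq hole}
\sum_{j\in J}(m_j+|t_j|)\leq C_0\Big(m_{a-1}+m_a+m_b+\sum_{j=a-1}^{b}h_j\Big).
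\end{equation}

\medskip
\noindent{\bf Step 3: iteration.} Fix an index $i$. Let $F_p$ and $H_p(i)$ be the sums of $m_j$ and of $h_j$, respectively, over $i-p\leq j\leq i+p$. For $1\leq p\leq(d-3)/2$, inequality \eqref{eq hole} with $J=[i-p,i+p]$ gives
\[
F_p+|t_i|\leq C_0\big(F_{p+1}-F_{p-1}+H_{p+1}(i)\big).
\]
Taking $p=1$ gives $|t_i|\leq C_0(F_2+H_2(i))$. Since $F_{p-1}\leq F_p$, we also get
\[
F_{p-1}\leq\theta\,\big(F_{p+1}+H_{p+1}(i)\big),\qquad \theta:=\frac{C_0}{C_0+1}<1 .
\]
Put $q:=\lfloor(d-1)/4\rfloor$, and use this for $p=3,5,\dots,2q-1$. As $F_{2q}\leq2\pi x(\phi)/a_0$, we conclude that
\begin{equation} \label{eq final}
|t_i|\leq C_0\sum_{k=1}^q\theta^{k-1}H_{2k}(i)+\frac{2\pi C_0}{a_0}\,\theta^{q-1}x(\phi).
\end{equation}

Inequality \eqref{eq final} is homogeneous in the pair $(z,t)$, so it holds for all rational $\phi\in\Fib(M_d)$. It extends to all $\phi\in\Fib(M_d)$ by continuity, on perturbing $z$. Define $\rho_i$ to be the right-hand side of \eqref{eq final} with $x(\phi)$ replaced by $1$. This depends only on $z$. Since $\sum_iH_{2k}(i)=(4k+1)|z|$ and $d\,\theta^{q-1}$ is bounded, the required bound on $\sum\rho_i$ follows.
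\end{proof}

\subsection{The density}

\begin{proof}[Proof of Theorem B(1)]
Let $b:=b_1(M_d)$. Then $b\leq n_1d$, where $n_1$ is the number of triangles in $M_1$. Let $E\subset H_2(M_d;\bR)$ be the span of $\al_1,\dots,\al_d$, which are linearly independent by Lemma \ref{lem additive}. Write $\Omega:=B_x\cap\Fib(M_d)$.

Consider a coset of $E$ that meets $\Omega$. By \eqref{eq cycle}, it has the form $[z]+E$ with $|z|\leq2\pi/a_0$. Use $(t_1,\dots,t_d)$ as coordinates on it. By Proposition \ref{prop local}, the part of $\Omega$ in this coset lies in a box $\{|t_i|\leq\rho_i\}$, with $\sum\rho_i\leq C_2:=C_1(2\pi/a_0+1)$. At least $d/2$ indices satisfy $\rho_i\leq\rho:=2C_2/d$.

Let $1\leq k\leq d/2$. For each set $I$ of $k$ such indices, translate the part of $\Omega$ in the coset by $3\rho\sum_{i\in I}\al_i$. These translates are pairwise disjoint. Indeed, if $i\in I\setminus I'$, then $t_i\geq2\rho$ on the translate for $I$, while $t_i\leq\rho$ on the translate for $I'$. All the translates lie in the same coset, and in the ball $(1+3\rho kx_0)B_x$. There are at least $(d/2k)^k$ of them. Integrating over the cosets gives
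\[
\Big(\frac{d}{2k}\Big)^k\vol(\Omega)\leq\Big(1+\frac{6C_2x_0k}{d}\Big)^{b}\vol(B_x)\leq e^{C_3k}\vol(B_x),
\]
where $C_3:=6C_2x_0n_1$. Take $k:=\lfloor\frac12e^{-C_3-1}d\rfloor$, which is positive for large $d$. Then $\delta(M_d)\leq e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Fix a smooth triangulation of $M$ and a nowhere vanishing closed 1-form $\omega$ on $M$. Let $Y\to M$ have degree $D$. Let $\phi_0$ be the class of the pullback of $\omega$, let $b:=b_1(Y)$, and let $n$ be the number of triangles in $Y$. Then $b\leq n$, and $n$ is a fixed multiple of $D$. Constants in this proof depend only on the data on $M$. Let
\[
\mathcal{E}:=\{[z] : z \text{ is a simplicial 2-cycle in $Y$ with all coefficients in } [-1,1]\}.
\]

Let $z$ be a cycle as in this definition. Its lift to $\bH^3$ is the boundary of a locally finite 3-chain, which we view as a function that is constant on each tetrahedron. This function has uniformly bounded oscillation on unit balls, and each deck transformation of $Y$ changes it by a constant. Convolve it with a fixed smooth radial bump function of integral one, and take the differential. The result descends to a closed 1-form on $Y$ that is dual to $\pm[z]$ and has uniformly bounded pointwise norm.

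Hence there is a constant $\eta>0$ such that every class in $\phi_0+\eta\mathcal{E}$ is represented by a nowhere vanishing closed 1-form. These classes have Thurston norm at most $C_4D$, for some constant $C_4$. Therefore
\[
\vol(B_x\cap\Fib(Y))\geq\Big(\frac{\eta}{C_4D}\Big)^b\vol(\mathcal{E}).
\]

By \eqref{eq cycle}, every class in $D\cdot B_x$ is represented by a cycle in the $\ell^1$-ball of radius $R:=2\pi D/a_0$ in $\bR^n$. The unit lattice cubes that meet this ball lie in the $\ell^1$-ball of radius $R+n$. So their number is at most $(2(R+n))^n/n!\leq e^{C_5D}$, for some constant $C_5$. Two cycles in the same cube have classes differing by an element of $\mathcal{E}$. Thus $D\cdot B_x$ is covered by at most $e^{C_5D}$ translates of $\mathcal{E}$, and
\[
D^b\vol(B_x)\leq e^{C_5D}\vol(\mathcal{E}).
\]
The two displayed inequalities give $\delta(Y)\geq(\eta/C_4)^be^{-C_5D}$. Since $b\leq n$, this proves the theorem.
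\end{proof}

\subsection{Further remarks}

Theorem B applies to every finite cover of $M$. Alternating it with residual finiteness gives the following.

\begin{cor}
Every closed hyperbolic 3-manifold has a tower of fibred finite covers $\cdots\to Y_2\to Y_1$ such that $\bigcap_i\pi_1(Y_i)=1$ and $\delta(Y_i)\to0$.
\end{cor}

\begin{rmk}
Lemma C is consistent with Agol's theorem that $[R]$ reaches the closure of a fibred cone in a further cover. In such a cover the preimage of a page may have several boundary components, and the individual lifts of the binding need not be null-homologous. For the same reason, our construction does not give covers that are regular over $M$.
\end{rmk}

\begin{rmk}
We have treated only closed manifolds. We also leave open the complementary question of whether every closed hyperbolic 3-manifold has a finite cover with $b_1>0$ in which all faces are fibred.
\end{rmk}

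\end{document}
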